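# Twisted Eisenstein series for the Weil representation from a single Gauss sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Schwagenscheidt's formula for the Fourier coefficients of Eisenstein series for the Weil representation twisted by a primitive Dirichlet character. One substitution turns the exponential sum for every modulus into the average of a classical Gauss sum. This gives an Euler product whose factors have the same definition at every prime, and one dilation argument shows that they are all polynomials. We also restore a character value missing from the original statement.

## 1. Introduction

### 1.1 The theorem

Let $L$ be an even lattice of signature $(b^+,b^-)$ and rank $m$, with quadratic form $Q$ and bilinear form $(\cdot,\cdot)$. Elements of $A=L'/L$ are represented by vectors of $L'$. Let $\rho$ be the Weil representation of $\mathrm{Mp}_2(\mathbb Z)$ on $\mathbb C[A]$, and let $\rho^*$ be its dual. Fix $k\in\frac12\mathbb Z$ with $k\ge\frac52$ and $\kappa=k+(b^+-b^-)/2\in\mathbb Z$. For $\beta\in A$ with $Q(\beta)\in\mathbb Z$, put

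$$E_\beta(\tau)=\frac12\sum_{(M,\phi)\in\langle T\rangle\backslash \mathrm{Mp}_2(\mathbb Z)}\phi(\tau)^{-2k}\rho^*(M,\phi)^{-1}\mathfrak e_\beta,\qquad T=\left(\begin{pmatrix}1&1\\0&1\end{pmatrix},1\right).$$

Fix such a $\beta$, of order $N$, and a primitive character $\chi$ modulo $N$ with $\chi(-1)=(-1)^\kappa$. The twisted Eisenstein series is
$$E_{\beta,\chi}=\sum_{\nu\bmod N}\chi(\nu)E_{\nu\beta}.$$

Write $e(z)=e^{2\pi iz}$ and $G(\chi)=\sum_{u\bmod N}\chi(u)e(u/N)$. For any prime $p$, put $q=p^{v_p(N)}$ and factor
$$\chi=\chi_p\chi_p',\qquad \chi_p \text{ modulo } q,\quad \chi_p'\text{ modulo }N/q .$$
**All Dirichlet characters are extended by zero to $\mathbb Q\setminus\mathbb Z$.** In particular, $\chi_p$ is the indicator function of $\mathbb Z$ when $p\nmid N$.

Let $\gamma\in A$ have order $N_\gamma$, and let $0<n\in\mathbb Z-Q(\gamma)$. Then $2N_\gamma n$ and $N_\gamma^2n$ are integers. Put
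$$h=N\cdot(\gamma,\beta),\qquad g=\gcd(N,h),\qquad N_g=\prod_{p\mid g}p^{v_p(N)},\qquad N_g'=N/N_g,$$
$$w_p=1+2v_p(2NN_\gamma n),\qquad \Delta=2N_\gamma^2n\det L,\qquad C_n=\frac{2^{k+1}\pi^kn^{k-1}}{\sqrt{|A|}\,\Gamma(k)},$$
and let $\chi_{N_g'}=\prod_{p\mid N_g'}\chi_p$. Define
$$N_{\gamma,n}(a)=\#\{r\in L/aL:\ Q(r-\gamma)+n\equiv0 \bmod a\},$$
$$L^{(p)}_{\gamma,n}(X)=N_{\gamma,n}(p^{w_p})X^{w_p}+(1-p^{m-1}X)\sum_{\alpha=0}^{w_p-1}N_{\gamma,n}(p^\alpha)X^\alpha .$$
Let $D=(-1)^{m/2}\det L$ for even $m$ and $D=(-1)^{(m+1)/2}\Delta$ for odd $m$. Let $\chi_{D_0}$ be the quadratic character of the corresponding fundamental discriminant. Products of characters are taken pointwise.

**Theorem 1** (Schwagenscheidt [S, Theorem 1.4]). *We have*
$$E_{\beta,\chi}(\tau)=2\sum_{\nu\bmod N}\chi(\nu)\mathfrak e_{\nu\beta}+\sum_{\gamma\in A}\ \sum_{0<n\in\mathbb Z-Q(\gamma)}c_{\beta,\chi}(\gamma,n)\,e(n\tau)\,\mathfrak e_\gamma,$$
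*where*
$$c_{\beta,\chi}(\gamma,n)=C_n\,i^\kappa\,\frac{\overline\chi_{N_g'}(h)\,G(\chi)}{N_g}\;c^{\rm main}\prod_{p\mid g}c_p^{\rm fin}.$$
*With $X_p=\chi(p)p^{1-m/2-k}$, the main part is*
$$c^{\rm main}=\begin{cases}\displaystyle\frac1{L(\chi\chi_{D_0},k)}\prod_{p\mid\Delta}\frac{L^{(p)}_{\gamma,n}(X_p)}{1-\chi\chi_{D_0}(p)p^{-k}},& m\text{ even},\\[3ex] \displaystyle\frac{L(\chi\chi_{D_0},k-\frac12)}{L(\chi^2,2k-1)}\prod_{p\mid\Delta}\frac{1-\chi\chi_{D_0}(p)p^{1/2-k}}{1-\chi^2(p)p^{1-2k}}\,L^{(p)}_{\gamma,n}(X_p),& m\text{ odd}.\end{cases}$$
*The finite parts are*
$$c_p^{\rm fin}=\sum_{\alpha=v_p(g)}^{w_p}\chi_p'(p^\alpha)\,p^{\alpha(1-m/2-k)}B_p(\alpha),$$
$$B_p(\alpha)=\sum_{\nu\bmod q}\ \sum_{\substack{u\bmod q\\ up^\alpha\equiv h\ (q)}}\overline\chi_p(u)\Big(R_{\nu,u}(p^\alpha)-p^{m-1}R_{\nu,u}(p^{\alpha-1})\Big),$$
*where $R_{\nu,u}=N_{\gamma-\nu(N/q)\beta,\ n+p^\alpha\nu u/q}$.*

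**A correction.** The arXiv version of [S] takes $\chi_p'$ to be the component of $\chi$ modulo $N_g/q$ instead of $N/q$. This drops a factor $\chi_{N_g'}(p^\alpha)$, and Section 4 shows that the formula is false without it. The two readings agree if $g=1$ or $N_g'=1$, for instance if $N$ is a prime power. Apart from this correction, Theorem 1 is the statement of [S], with the same hypotheses.

### 1.2 Previous work

Bruinier [Br, Theorem 1.6] expressed the coefficients of $E_\beta$ as infinite series of Kloosterman sums. For $\beta=0$, closed formulas are due to Bruinier and Kuss [BK]; see also Scheithauer [Sc] and Kudla and Yang [KY]. Mocanu [Mo] obtained analogous results for Jacobi forms of lattice index.

For general $\beta$, the only proof of Theorem 1 that I know is the one in [S]. After unfolding the series, it proceeds as follows.

1. It proves a twisted multiplicativity law for a threefold exponential sum, in which $\beta$ and $\chi$ change from factor to factor.
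2. It expands $\chi$ in additive characters and uses the vanishing of a quadratic Gauss sum.
3. It evaluates the exponential sum separately for moduli prime to $g$ and for powers of primes dividing $g$.
4. It refers to the method of [BK] for the main part, which uses Siegel's formulas [Si] for representation numbers modulo prime powers.
5. It quotes Siegel's stabilization lemma to truncate the finite part.
6. It reassembles $G(\chi)$ from local Gauss sums.

### 1.3 What is new

We keep $\chi$ multiplicative and regard it as a function on the even lattice
$$\Lambda=L+\mathbb Z\beta .$$
Define $\iota:\Lambda\to\mathbb Z/N\mathbb Z$ by $\iota(r+\nu\beta)=\nu$ for $r\in L$. Write $\chi(x)=\chi(\iota(x))$, and likewise for $\chi_p$. With $\ell=Q(\gamma)+n\in\mathbb Z$, put
$$F(x)=N\cdot\big(Q(x-\gamma)+n\big)=NQ(x)-(\gamma,Nx)+N\ell .$$
This is a polynomial with integer coefficients on $\Lambda$, and
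$$F(x)\equiv-h\,\iota(x)\pmod N. \tag{1}$$
Let $\mathbf E$ denote the mean value of a periodic function of $x\in\Lambda$. For every prime $p$, define
$$\delta_p(\alpha)=p^\alpha\,\mathbf E\big[\chi_p(x)\,\overline\chi_p(F(x)/p^\alpha)\big],\qquad P_p(Y)=\big(1-\chi_p(p)Y\big)\sum_{\alpha\ge0}\delta_p(\alpha)Y^\alpha .$$

**Theorem 2.** *Each $P_p$ is a polynomial of degree at most $w_p$, and*
$$c_{\beta,\chi}(\gamma,n)=C_n\,i^{-\kappa}\,G(\chi)\,\frac{N_g'}{\varphi(N_g')}\prod_pP_p(Y_p),\qquad Y_p=\chi_p'(p)\,p^{m/2-k}.$$

This uniform formula and its proof are the contribution of the paper. Theorem 1 follows by writing out its factors.

We evaluate the exponential sum once, for all moduli, before factoring anything. The result then factors by the ordinary Chinese remainder theorem, so items 1, 2, 3 and 6 above are not needed. Neither of Siegel's results in items 4 and 5 is used: one short argument bounds the degree at every prime, and after that only a point count modulo $p$ is required. The proof also shows that the subtracted terms in $B_p(\alpha)$, and all terms with $p\mid\nu$, may be deleted.

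The tools are classical. The substitution $x\mapsto dx$ appears in [EZ, §2] and [BK] for $\beta=0$, and in [S] after $\chi$ has been expanded. Identity (5) below is the usual evaluation of an imprimitive Gauss sum [Mi, Lemma 3.1.3]. The degree bound is a Hensel-type argument in the spirit of [Si, Hilfssatz 13]. The series $\sum\delta_p(\alpha)Y^\alpha$ is an Igusa zeta function with a character; for $p$-adic methods in the untwisted case see Williams [W].

### 1.4 Facts used without proof

**(A) The Weil representation.** It is unitary, and $Z=(-I,i)$ acts by $\mathfrak e_\gamma\mapsto i^{b^--b^+}\mathfrak e_{-\gamma}$. Let $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c>0$. By Shintani's formula [Sh, Proposition 1.6], the coefficient of $\mathfrak e_\mu$ in $\rho(M,\sqrt{c\tau+d})\mathfrak e_\gamma$ is
$$\rho_{\mu,\gamma}(M)=\frac{e((b^--b^+)/8)}{c^{m/2}\sqrt{|A|}}\sum_{x\in(\mu+L)/cL}e\Big(\frac{aQ(x)-(\gamma,x)+dQ(\gamma)}c\Big).$$

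**(B) Lipschitz's formula.** For $\operatorname{Im}z>0$ and $\theta\in\mathbb R$,
$$\sum_{j\in\mathbb Z}\frac{e(j\theta)}{(z+j)^k}=\frac{(2\pi)^ke(-k/4)}{\Gamma(k)}\sum_{0<n\in\mathbb Z-\theta}n^{k-1}e(nz).$$

**(C) Primitivity.** For every integer $t$,
$$\sum_{d\bmod N}\chi(d)e(dt/N)=\overline\chi(t)G(\chi),\qquad\text{and}\qquad\sum_{j\bmod p}\overline\chi_p(t+jq/p)=0\quad\text{if }p\mid N .$$

**(D) Quadrics over $\mathbb F_p$** [LN, Theorems 6.26 and 6.27]. If $p\nmid2\det L$ and $t\in\mathbb F_p^\times$, the number of $r\in L/pL$ with $Q(r)=t$ is
$$p^{m-1}-p^{m/2-1}\Big(\frac{(-1)^{m/2}\det L}p\Big)\qquad\text{or}\qquad p^{m-1}+p^{(m-1)/2}\Big(\frac{(-1)^{(m-1)/2}\,2t\det L}p\Big),$$
according as $m$ is even or odd.

## 2. Proof of Theorem 2

### Step 1. Unfolding

The matrix $\rho^*(M,\phi)^{-1}$ is the transpose of $\rho(M,\phi)$. Since $\chi(-1)=(-1)^\kappa$, the vector $\mathfrak v=\sum_\nu\chi(\nu)\mathfrak e_{\nu\beta}$ is fixed by the weight $k$ action of $Z$, which has order $4$. Hence the $\gamma$-component of $E_{\beta,\chi}-2\mathfrak v$ is
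$$2\sum_{c\ge1}\ \sum_{\gcd(c,d)=1}(c\tau+d)^{-k}\sum_{\nu\bmod N}\chi(\nu)\rho_{\nu\beta,\gamma}(M),$$
where $M$ has bottom row $(c,d)$.

Insert (A). The sums over $\nu$ and $x$ combine into one sum over $\Lambda/cL$, which has $Nc^m$ elements. On each class of $d$ modulo $c$, apply (B) with $z=\tau+d/c$ and $\theta=Q(\gamma)$. This gives an expansion of the shape stated in Theorem 1, with
$$c_{\beta,\chi}(\gamma,n)=C_n\,i^{-\kappa}\sum_{c\ge1}S(c)\,c^{m/2-k}, \tag{2}$$
$$S(c)=N\sum_{d\in(\mathbb Z/c\mathbb Z)^\times}\mathbf E\Big[\chi(x)\,e\Big(\frac{d^{*}Q(x)-(\gamma,x)+d\ell}c\Big)\Big],\qquad dd^*\equiv1\bmod c. \tag{3}$$
Since $|\rho_{\mu,\gamma}|\le1$, the terms of (2) are $O(c^{1-k})$. So the series converges absolutely.

### Step 2. The Gauss sum

Let $d$ in (3) run over $(\mathbb Z/cN\mathbb Z)^\times$ instead, and compensate by the factor $\varphi(c)/\varphi(cN)$. The function being averaged has period $cN\Lambda$, so we may now substitute $x\mapsto dx$. Since $Q(x)\in\mathbb Z$, the exponential becomes $e(dF(x)/cN)$, while $\chi(x)$ becomes $\chi(d)\chi(x)$. Thus
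$$S(c)=\frac{N\varphi(c)}{\varphi(cN)}\ \mathbf E\Big[\chi(x)\sum_{d\in(\mathbb Z/cN\mathbb Z)^\times}\chi(d)\,e\Big(\frac{dF(x)}{cN}\Big)\Big]. \tag{4}$$

The inner sum is a classical Gauss sum. Detecting the condition $\gcd(c,d)=1$ by the Möbius function, we find for $t\in\mathbb Z$ that
$$\begin{aligned}\sum_{d\in(\mathbb Z/cN\mathbb Z)^\times}\chi(d)\,e\Big(\frac{dt}{cN}\Big)&=\sum_{ab=c}\mu(b)\chi(b)\sum_{d\bmod aN}\chi(d)\,e\Big(\frac{dt}{aN}\Big)\\&=G(\chi)\sum_{ab=c}\mu(b)\chi(b)\,a\,\overline\chi(t/a).\end{aligned} \tag{5}$$
For the second equality, the shift $d\mapsto d+N$ shows that the sum modulo $aN$ vanishes unless $a\mid t$, and then (C) applies.

Insert (5) into (4). A term is nonzero only if $\iota(x)$, $b$ and $F(x)/a$ are all prime to $N$. By (1), this forces
$$\gcd(c,N)=\gcd(a,N)=\gcd(F(x),N)=g,$$
and then $N\varphi(c)/\varphi(cN)=N_g'/\varphi(N_g')$. Therefore, for every $c\ge1$,
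$$S(c)=\frac{N_g'\,G(\chi)}{\varphi(N_g')}\sum_{ab=c}\mu(b)\chi(b)\,\delta(a),\qquad \delta(a)=a\,\mathbf E\big[\chi(x)\,\overline\chi(F(x)/a)\big]. \tag{6}$$

### Step 3. Factoring

For $a=\prod_p p^{\alpha_p}$ and $t\in\mathbb Z$ we have
$$\overline\chi(t/a)=\prod_p\chi_p'(p^{\alpha_p})\,\overline\chi_p(t/p^{\alpha_p}).$$
Indeed, both sides vanish unless $a\mid t$, and in that case the identity follows from $\prod_p\chi_p(a/p^{\alpha_p})=\prod_p\chi_p'(p^{\alpha_p})$.

The function $\chi_p(x)\overline\chi_p(F(x)/p^\alpha)$ has period $qp^\alpha\Lambda$. By the Chinese remainder theorem, the mean of a product of functions with coprime periods is the product of their means. Hence $\delta(a)=\prod_p\chi_p'(p^{\alpha_p})\delta_p(\alpha_p)$, where $\delta_p(0)=1$ for $p\nmid N$. So (6) gives the identity of formal Dirichlet series
$$\sum_{c\ge1}S(c)c^{-s}=\frac{N_g'\,G(\chi)}{\varphi(N_g')}\prod_pP_p\big(\chi_p'(p)p^{-s}\big). \tag{7}$$

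### Step 4. The degree bound

Put $v=v_p(2NN_\gamma n)$ and let $\alpha>w_p$, that is, $\alpha\ge2v+2$. The coefficient of $Y^\alpha$ in $P_p$ is $\mathbf E[\chi_p(x)\psi(F(x))]$, where
$$\psi(t)=p^\alpha\,\overline\chi_p(t/p^\alpha)-\chi_p(p)\,p^{\alpha-1}\,\overline\chi_p(t/p^{\alpha-1}).$$
The function $\psi$ is supported on $p^{\alpha-1}\mathbb Z$, has period $qp^\alpha$, and satisfies
$$\sum_{j\bmod p}\psi(t+jqp^{\alpha-1})=0. \tag{8}$$
For $p\mid N$, equation (8) is (C). For $p\nmid N$ and $p^{\alpha-1}\mid t$, it reads $p^\alpha-p\cdot p^{\alpha-1}=0$.

For $j\in\mathbb Z$, consider the dilation with centre $\gamma$ given by
$$x\mapsto x'=x+\lambda(x-\gamma),\qquad\lambda=jNN_\gamma\,p^{\alpha-1-v}.$$
We have $x'\equiv x\bmod L$, so $\chi_p(x')=\chi_p(x)$. Also $pq\mid\lambda$, so the map permutes $\Lambda/qp^\alpha\Lambda$. By the definition of $F$,
$$F(x')=(1+\lambda)^2F(x)-2\lambda Nn-\lambda^2Nn .$$
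Here $2\lambda Nn=j\eta\,qp^{\alpha-1}$, where $\eta$ is an integer prime to $p$ and independent of $j$. The integer $\lambda^2Nn$ is divisible by $qp^\alpha$, because $2(\alpha-1-v)\ge\alpha$. It follows that
$$\psi(F(x'))=\psi\big(F(x)-j\eta\,qp^{\alpha-1}\big).$$
Indeed, both sides vanish unless $p^{\alpha-1}\mid F(x)$, and then $(1+\lambda)^2F(x)\equiv F(x)\bmod qp^\alpha$. Averaging over $j$ modulo $p$ and using (8) shows that the coefficient of $Y^\alpha$ is zero.

Finally, put $s=k-m/2$ in (7). For $y\ge N$, the product over $p\le y$ gives the sum over those $c$ with no prime factor above $y$. Since (2) converges absolutely, letting $y\to\infty$ proves Theorem 2. ∎

## 3. Proof of Theorem 1

It remains to write the factors $P_p(Y_p)$ in the notation of Theorem 1. The mean defining $\delta_p(\alpha)$ may be taken over any sublattice of $\Lambda$ of index prime to $p$, since such a sublattice surjects onto $\Lambda/qp^\alpha\Lambda$. We use $L+\mathbb Z(N/q)\beta$. The function being averaged also has period $p^\alpha L$, so
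$$\delta_p(\alpha)=\frac{p^{\alpha(1-m)}}{q}\sum_{\nu\bmod q}\ \sum_{r\in L/p^\alpha L}\chi_p(x)\,\overline\chi_p(F(x)/p^\alpha),\qquad x=r+\nu\frac Nq\beta . \tag{9}$$

**Primes $p\nmid N$.** Here (9) says that $\delta_p(\alpha)=p^{\alpha(1-m)}N_{\gamma,n}(p^\alpha)$. Since $\deg P_p\le w_p$, we get $P_p(Y)=L^{(p)}_{\gamma,n}(p^{1-m}Y)$, and so $P_p(Y_p)=L^{(p)}_{\gamma,n}(X_p)$.

Suppose that $p\nmid\Delta$. Since $N$ and $N_\gamma$ divide $\det L$, we have $w_p=1$, and $N_{\gamma,n}(p)$ counts the solutions of $Q(r)=-n$ in $L/pL$. By (D),
$$P_p(Y_p)=1+\big(N_{\gamma,n}(p)-p^{m-1}\big)X_p=\begin{cases}1-\chi\chi_{D_0}(p)p^{-k},&m\text{ even},\\[1ex]1+\chi\chi_{D_0}(p)p^{1/2-k}=\dfrac{1-\chi^2(p)p^{1-2k}}{1-\chi\chi_{D_0}(p)p^{1/2-k}},&m\text{ odd}.\end{cases}$$
These are the Euler factors of $c^{\rm main}$ at $p\nmid\Delta$. Its Euler factor at $p\mid\Delta$ is $L^{(p)}_{\gamma,n}(X_p)$, which equals $1$ if $p\mid N$. Hence
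$$\prod_{p\nmid N}P_p(Y_p)=c^{\rm main}. \tag{10}$$

**Primes $p\mid N_g'$.** By (1), $F(x)$ is prime to $p$ whenever $\chi_p(x)\ne0$. So $P_p=\delta_p(0)=(1-1/p)\,\overline\chi_p(-h)$, and
$$\frac{N_g'}{\varphi(N_g')}\prod_{p\mid N_g'}P_p(Y_p)=\overline\chi_{N_g'}(-h). \tag{11}$$

**Primes $p\mid g$.** By (1), $g$ divides $F(x)$, so $\delta_p(\alpha)=0$ for $\alpha<v_p(g)$. Let $\alpha\ge v_p(g)\ge 1$ and $j\in\{\alpha-1,\alpha\}$. With $x$ as in (9), the number $R_{\nu,u}(p^j)$ counts the $r\in L/p^jL$ such that
$$F(x)\equiv-p^\alpha\iota(x)\,u\pmod{qp^j}. \tag{12}$$

If $j=\alpha-1$ or $p\mid\nu$, then (12) depends only on $u$ modulo $q/p$. So does the condition $up^\alpha\equiv h\bmod q$. By (C), these terms contribute zero to $B_p(\alpha)$.

In the remaining terms, $j=\alpha$ and $p\nmid\nu$. Then (12) has a solution $u$ exactly when $p^\alpha\mid F(x)$. This solution is unique modulo $q$, and by (1) it satisfies $up^\alpha\equiv h\bmod q$. Its weight is
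$$\overline\chi_p(u)=\chi_p(-1)\,\chi_p(x)\,\overline\chi_p(F(x)/p^\alpha).$$
Comparison with (9) gives $B_p(\alpha)=\chi_p(-1)\,q\,p^{\alpha(m-1)}\delta_p(\alpha)$. Since $\deg P_p\le w_p$, we obtain
$$P_p(Y_p)=\frac{\chi_p(-1)}q\,c_p^{\rm fin}. \tag{13}$$

Insert (10), (11) and (13) into Theorem 2. The signs combine to $i^{-\kappa}\chi(-1)=i^\kappa$, and Theorem 1 follows. ∎

## 4. The correction is necessary

This section is not used in the proofs above. Take
$$L=15\mathbb Z^2\subset L'=\mathbb Z^2,\quad Q(x)=\frac{x_1x_2}{15},\quad \beta=(1,0),\quad\gamma=(5,3),\quad n=1,\quad k=3,\quad\chi=\Big(\frac{\cdot}{15}\Big).$$
Then $N=15$, $h=g=N_g=3$ and $N_g'=5$. For $x=(\nu,15y)\in\Lambda$,
$$F(x)/3=(\nu-5)(5y-1)+5 .$$
If $\nu\not\equiv2\bmod3$, this is equidistributed modulo every power of $3$ as $y$ varies, so these $x$ contribute nothing to any $\delta_3(\alpha)$. If $\nu\equiv2\bmod3$, it is congruent to $2$ modulo $3$. Thus $P_3(Y)=Y$, and only $\alpha=1$ contributes to $c_3^{\rm fin}$.

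Our definition gives $\chi_3'(3)=\left(\frac35\right)=-1$, whereas the character $\chi_3'$ of [S] is trivial. The two formulas therefore give opposite values. Here $c^{\rm main}=1/L(\chi,3)$ and $G(\chi)=i\sqrt{15}$, so our value is
$$c_{\beta,\chi}(\gamma,1)=-\frac{8\pi^3\sqrt{15}}{135\,L(\chi,3)}\neq 0. \tag{14}$$

This can be checked independently of Theorems 1 and 2. Summing over the second coordinate in (A) gives
$$\sum_\nu\chi(\nu)\rho_{\nu\beta,\gamma}(M)=\frac1{15}\sum_{j\bmod15}\chi(5d+cj)\,e(-j/5).$$
This equals $-\frac1{\sqrt5}\left(\frac c5\right)\left(\frac d3\right)$ if $3\mid c$, and $0$ otherwise. So the $\gamma$-component of $E_{\beta,\chi}$ is the classical Eisenstein series
$$\frac2{\sqrt5\,L(\chi,3)}\sum_{c\ge1}\sum_{d\in\mathbb Z}\Big(\frac c5\Big)\Big(\frac d3\Big)(3c\tau+d)^{-3}.$$
By (B), its coefficient of $e(\tau)$ is (14).
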